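\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\bar\alpha}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Lik}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Matrix Denoising with Noise-Only Samples:\\ The Exact Asymptotic Risk and an Adaptive Optimal Denoiser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large matrix of fixed rank is observed in Gaussian noise of unknown covariance, together with a proportional number of noise-only samples. Gavish, Leeb and Romanov found the best denoiser of Whiten-Shrink-reColor (WSC) type for this problem, and asked what can be achieved outside that class. We answer this question. We compute the smallest asymptotic squared error attainable by any orthogonally equivariant estimator, which is also the minimax risk when the model is known up to rotation. A spectral denoiser approaches this error without knowing the rank, the signal strengths or the noise spectrum. A spike can be recovered exactly when a $\chi^2$-divergence between two explicit spectral measures exceeds the ratio of the two sample sizes. Whenever some spike can be recovered, WSC is strictly suboptimal, and so is singular value shrinkage unless the noise is asymptotically white. The results allow fewer noise-only samples than dimensions. The lower bound rests on a stability property of orthogonal integrals of full rank, and does not require evaluating them.
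\end{abstract}

\section{Introduction}

Recovering a matrix of small rank from a noisy copy is a basic step in imaging, array processing and principal component analysis. Often the noise is correlated across coordinates, its covariance $\Sigma$ is unknown, and the instrument can also be run with no signal present. The data then consist of a $p\times n$ matrix $Y$, equal to a signal $X$ plus noise, and $m$ noise-only samples. This paper determines how accurately $X$ can be estimated from such data.

We work in the spiked model, where $p,n,m$ grow proportionally and the rank of $X$ is fixed. Here a strong component of $X$ creates an outlying singular value of $Y$, whose singular vectors make deterministic angles with the true ones \cite{BGN}. These facts yield optimal rules for shrinking the singular values of $Y$, for white noise \cite{SN,GD} and for correlated noise (OptShrink \cite{Nad}). Such rules ignore the noise-only samples.

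The classical use of those samples is to whiten. One multiplies $Y$ by an estimate of $\Sigma^{-1/2}$, shrinks singular values, and undoes the whitening. Leeb and Romanov \cite{LR} optimized this WSC procedure when $\Sigma$ is known or consistently estimable. Gavish, Leeb and Romanov \cite{GLR} optimized it when whitening uses the sample covariance of $m>p$ noise-only samples, so that the whitened data form a spiked F-matrix \cite{NS}. Their experiments show that neither WSC nor OptShrink dominates the other. They close by asking for better uses of the samples and for tight lower bounds on the error.

Exact lower bounds are known for Gaussian noise of \emph{known} covariance: see Miolane \cite{Mio} for white noise and Zhang and Mondelli \cite{ZM} for correlated noise. If the eigenvectors of $\Sigma$ are unknown and uniformly distributed, the noise is instead rotationally invariant. For noise of that kind, Bayes risks have been predicted by the replica method in the symmetric case \cite{BCMS,BCXM} and recently in the rectangular case \cite{CSB}. Orthogonal approximate message passing (OAMP) matches these predictions in certain regimes \cite{DLM,CLM}, and in the symmetric case it is optimal within a class of iterative algorithms \cite{DLM}. To our knowledge, optimality among all estimators has remained conjectural. These works treat one spike, independent of the noise, with known strength and known noise spectrum.

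\paragraph{Contributions.} Our assumptions include those of \cite{GLR}. In particular there may be several spikes, each aligned with $\Sigma$ in its own way. We also allow $m\le p$ and repeated spike strengths.
\begin{enumerate}
\item \textbf{An optimal adaptive denoiser.} We define an explicit number $R^*$ and a spectral denoiser, computed from the data alone, whose error approaches $R^*$ (Theorem~\ref{thm:upper}).
\item \textbf{A matching lower bound.} No equivariant estimator has error below $R^*$, even if it is told every rotation-invariant feature of the model (Theorem~\ref{thm:lower}). This also gives the exact recovery threshold of each spike.
\item \textbf{Strict improvement.} Whenever it is possible to beat the zero estimator, the error of WSC exceeds $R^*$. The same holds for OptShrink unless the noise is asymptotically white (Theorem~\ref{thm:strict}).
\end{enumerate}

Several ingredients come from earlier work. Applying a tailored function to the spectrum before extracting eigenvectors is an idea from \cite{BCMS,DLM,BCXM}. The spectral measures of the signal are used as in \cite{Noiry,DLM,CLM}, and the series in Lemma~\ref{lem:outlier} is a linear OAMP iteration. For one isotropic spike with known parameters, we expect $R^*$ to agree with the OAMP fixed point of \cite{CLM} for the pooled data, and we claim no novelty for attainability in that case. The lower bound transfers exponentially small probabilities between two models, as in the planting method \cite{ACO}. Its main new tool, Lemma~\ref{lem:flat}, adapts the spin-wave argument of Mermin--Wagner theory \cite{Pfister}.

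\paragraph{Paper outline.} Section~\ref{sec:setup} gives the model, the formula for $R^*$ and the denoiser. Section~\ref{sec:main} states the theorems. Section~\ref{sec:background} collects facts about sample covariance matrices, and Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:discussion} discusses limitations. Auxiliary results and the proof of Lemma~\ref{lem:flat} are in the appendices.

\section{Notation and problem setup}\label{sec:setup}

\subsection{Observation model}

We observe
\[
Y=X+n^{-1/2}\Sigma^{1/2}Z\in\R^{p\times n},\qquad R'=\Sigma^{1/2}Z'\in\R^{p\times m},\qquad X=\sum_{k=1}^r\sigma_ku_kv_k^\T=U\Lambda V^\T .
\]
The entries of $Z,Z'$ are independent $\mathcal N(0,1)$ variables, independent of $X$. We assume the following as $p\to\infty$.
\begin{enumerate}
\item $p/n\to\gamma\in(0,\infty)$ and $p/m\to\beta\in(0,\infty)$.
\item The eigenvalues of $\Sigma$ lie in a fixed compact subset of $(0,\infty)$, and their empirical law converges to $H$.
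\item The rank $r$ and the strengths $\sigma_k>0$ are fixed, and $V$ is deterministic with orthonormal columns. The $u_k$ are independent with law $\mathcal N(0,D_kD_k^\T/p)$, where $\|D_k\|$ is bounded. There are probability measures $\nu_k$ with $p^{-1}\tr(D_k^\T g(\Sigma)D_k)\to\int g\,d\nu_k$ for all continuous $g$.
\end{enumerate}
Note that $\nu_k\le CH$ for a constant $C$. Isotropic spikes have $\nu_k=H$. The alignment parameter of \cite{GLR} is $\tau_k=\int x^{-1}d\nu_k(x)$.

\begin{remark}
The proofs use only that $U$ is centered Gaussian with covariance $O(1/p)$ in operator norm, and that $u_k^\T g(\Sigma)u_l\to\delta_{kl}\int g\,d\nu_k$. Hence the weaker condition $V^\T V\to I$ of \cite{GLR} suffices: replace $V$ by $V(V^\T V)^{-1/2}$ and $U$ by $U\Lambda(V^\T V)^{1/2}\Lambda^{-1}$.
\end{remark}

It is convenient to pool the samples. Let $N=n+m$ and
\[
\alpha=\lim\frac nN,\qquad \ab=1-\alpha,\qquad \kappa=\frac{\alpha}{\ab}=\lim\frac nm,\qquad \gamma_0=\lim\frac pN=\alpha\gamma .
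\]
Extend each $v_k$ by $m$ zeros, and put $\theta_k=\sqrt{n/N}\,\sigma_k$. In limiting formulas $\theta_k$ stands for $\sqrt\alpha\,\sigma_k$. Define
\[
A=N^{-1/2}[\sqrt n\,Y,\ R']=X_0+W,\qquad X_0=\sum_k\theta_ku_kv_k^\T,\qquad T=A^\T A,\qquad S=AA^\T,
\]
where $W=N^{-1/2}\Sigma^{1/2}[Z,Z']$. An estimate $\widehat X$ of $X$ corresponds to the estimate $\sqrt{n/N}\,[\widehat X,0]$ of $X_0$. Having noise-only samples amounts to knowing that every $v_k$ lies in $E=\R^n\times\{0\}$.

Let $E'$ be the orthogonal complement of the $v_k$ in $E$. Write $P$ and $P'$ for the projections onto $E$ and $E'$, and let $\Pi=I-VV^\T$. For a symmetric matrix $M$, $M|_E$ is its compression to $E$. Limits of random quantities are in probability, $a\simeq b$ means $\|a-b\|\to0$, and ``w.h.p.'' means with probability tending to one.

\subsection{Equivariant denoisers}

An estimator is \emph{equivariant} if $\widehat X(OYQ^\T,OR')=O\widehat X(Y,R')Q^\T$ for all orthogonal $O\in O(p)$ and $Q\in O(n)$. OptShrink and WSC are equivariant. So are their variants that whiten with a shrinkage estimate of $\Sigma$ retaining the sample eigenvectors.

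The \emph{rotated model} replaces $(\Sigma,D_k,V)$ by $(O\Sigma O^\T,OD_k,QV)$, where $O,Q$ are independent, Haar distributed and not observed. Estimators in this model may be randomized, and may depend on $r$, the $\sigma_k$ and the unrotated $\Sigma,D_k$. The error of an equivariant estimator has the same law in both models. A lower bound in the rotated model therefore applies to every equivariant estimator in the original one.

\subsection{Key definitions}

For $z\in\mathbb C^+$, let $\omega=\omega(z)$ be the unique solution in $\mathbb C^+$ of the Marchenko--Pastur equation
\begin{equation}\label{eq:MP}
z=\omega(1+G),\qquad G=\gamma_0\int\frac{x\,dH(x)}{\omega-x}.
\end{equation}
Put $\Delta_k=1-\theta_k^2\int(\omega-x)^{-1}d\nu_k(x)$. Define probability measures $\mu,\mu_k$ and a function $\phi_k\in L^2(\lambda\,d\mu_k)$ by
\begin{equation}\label{eq:transforms}
\sm:=\int\frac{d\mu(\lambda)}{\lambda-z}=-\frac1\omega,\qquad
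\sm_k:=\int\frac{d\mu_k(\lambda)}{\lambda-z}=\frac{\sm}{\Delta_k},\qquad
\theta_k\int\frac{\lambda\phi_k(\lambda)\,d\mu_k(\lambda)}{\lambda-z}=1-\frac1{\Delta_k}.
\end{equation}
Lemma~\ref{lem:measures} shows that these objects exist. The measure $\mu$ is the limiting eigenvalue law of $T$, and $\mu_k$ is the limiting spectral measure of $v_k$. The lemma also shows that the density in
\[
J_k=\frac{d\mu}{d\mu_k},\qquad \chi_k^2=\int\frac{d\mu_k}{J_k}-1\in(0,\infty]
\]
exists, is bounded and is not constant. The number $\chi_k^2$ is the $\chi^2$-divergence of $\mu_k$ from $\mu$.

Call spike $k$ \emph{supercritical} if $\chi_k^2>\kappa$. Consider
\begin{equation}\label{eq:hk}
\Upsilon_k(s)=\Big(\int\frac{d\mu_k}{J_k+s}\Big)^{-1}-s,\qquad s>0 .
\end{equation}
Jensen's inequality gives $\Upsilon_k'>0$, and $\Upsilon_k$ increases from $1/(1+\chi_k^2)$ to $1$. So $\Upsilon_k(s)=\ab$ has a positive root $s_k$ exactly when spike $k$ is supercritical, and the root is unique. In that case set
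\begin{equation}\label{eq:q}
q_k=\int\frac{s_k}{J_k+s_k}\,d\mu_k=\frac{s_k}{s_k+\ab},\qquad
\tilde q_k=\int\frac{s_k}{J_k+s_k}\,\lambda\phi_k^2\,d\mu_k .
\end{equation}
Otherwise set $q_k=\tilde q_k=0$. The optimal risk is
\begin{equation}\label{eq:Rstar}
R^*=\sum_{k=1}^r\sigma_k^2\,(1-q_k\tilde q_k).
\end{equation}

\begin{remark}
At points $\lambda>0$ where $\omega=\omega(\lambda+i0)$ is not real, Stieltjes inversion gives
\[
J_k(\lambda)=\frac{|\Delta_k|^2}{1+\theta_k^2I_1},\qquad
\lambda\phi_k(\lambda)=\frac{\theta_k|\omega|^2I_0}{1+\theta_k^2I_1},\qquad
I_j=\int\frac{x^j\,d\nu_k(x)}{|\omega-x|^2}.
\]
If $\mu_k$ has an atom at an outlier $\lambda>0$, then $J_k(\lambda)=0$.
\end{remark}

\subsection{Detailed description of the estimator}\label{sec:estimator}

If the parameters were known, one would take an outlying low eigenvector $e$ of $J_k(T)|_E$ and estimate the $k$-th component by a multiple of $A\phi_k(T)ee^\T$. To adapt, we try a list of functions in place of $J_k$ and combine the results by least squares.

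Let $\mathcal J$ be the countable set of positive, continuous, piecewise linear functions on $[0,\infty)$ that have finitely many breakpoints, with rational coordinates, and are eventually constant. Fix an enumeration of $\mathcal J$.

\paragraph{Inputs:} the matrices $Y,R'$ and an integer $L\ge1$.

\paragraph{Algorithm:}
\begin{enumerate}
\item Form $A$, $T$ and the moments $\hat\mu^{(j)}=N^{-1}\tr T^j$.
\item For each of the first $L$ functions $J\in\mathcal J$, let $\hat\zeta(s)=m/\tr(J(T)+s)^{-1}-s$. From an orthonormal eigenbasis of $J(T)|_E$, retain the vectors $e$ whose eigenvalue $\xi$ is less than $\sup_{s>0}\hat\zeta(s)-1/L$. For each of them, let $\hat s$ be the largest root of $\hat\zeta(s)=\xi$, and set
\[
y=\frac{(J(T)+\hat s)\,e}{\xi+\hat s}\in\R^N .
\]
Let $(e_a,y_a)$ list all the retained pairs.
\item For each $a,a'$, solve the triangular system
\begin{equation}\label{eq:triangular}
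\sum_{j=0}^{l-1}\hat\mu^{(l-1-j)}\,\hat b_{a,a',j}=y_a^\T\big(T^l-\hat\mu^{(l)}I\big)y_{a'},\qquad l=1,\dots,L+1 .
\end{equation}
\item Let $\Phi_{a,a',j}=AT^jy_ae_{a'}^\T$ for $0\le j\le L$. Let $\hat c$ minimize
\[
\Big\|\sum_\iota c_\iota\Phi_\iota\Big\|_F^2-2\sum_\iota c_\iota\hat b_\iota+\frac1L\|c\|^2,\qquad \iota=(a,a',j).
\]
Return $\widehat X_L$, the first $n$ columns of $\sqrt{N/n}\,\sum_\iota\hat c_\iota\Phi_\iota$.
\end{enumerate}
For fixed $L$ the cost is polynomial in the dimensions.

\section{Main results}\label{sec:main}

\subsection{The optimal risk}

\begin{theorem}\label{thm:upper}
For every model as in Section~\ref{sec:setup} and every $\eps>0$, there is $L_0$ such that for each fixed $L\ge L_0$,
\[
\|\widehat X_L-X\|_F^2\le R^*+\eps\qquad\text{w.h.p.}
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
The following hold for all estimators in the rotated model, and hence for all equivariant estimators in the original model.
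\begin{enumerate}
\item[(a)] There are random matrices $X^*$, not depending on the estimator, such that whenever $\|\widehat X\|_F$ is bounded,
\begin{equation}\label{eq:pyth}
\|\widehat X-X\|_F^2\simeq R^*+\|\widehat X-X^*\|_F^2 .
\end{equation}
\item[(b)] For every estimator and every $\eps>0$, $\|\widehat X-X\|_F^2\ge R^*-\eps$ w.h.p.
\item[(c)] Unit vectors $\hat u,\hat v$ computed from the data satisfy $\ip{\hat u}{u_k}^2\le\tilde q_k+\eps$ and $\ip{\hat v}{v_k}^2\le q_k+\eps$ w.h.p.
\end{enumerate}
Moreover, with the infimum over all estimators and the supremum over fixed rotations of the parameters,
\[
\lim_{p\to\infty}\ \inf_{\widehat X}\ \sup_{O,Q}\ \Ex\|\widehat X-X\|_F^2=R^* .
\]
\end{theorem}

We will see that $\tilde q_k>0$ whenever $q_k>0$. Thus spike $k$ can be recovered with nonvanishing correlation if and only if $\chi_k^2>\lim n/m$. By \eqref{eq:pyth}, the optimal denoiser is asymptotically unique.

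\subsection{Comparison with WSC and singular value shrinkage}

Let $\widehat\Sigma=R'R'^\T/m$, and fix any integer $\bar r$. Both classical procedures have the form
\begin{equation}\label{eq:classical}
\sum_{i=1}^{\bar r}c_i\,Ye_ie_i^\T .
\end{equation}
For WSC, the $e_i$ are the leading right singular vectors of $\widehat\Sigma^{-1/2}Y$. For singular value shrinkage, they are those of $Y$.

\begin{theorem}\label{thm:strict}
Suppose some spike is supercritical. In each of the following cases there is $\eps>0$ such that, w.h.p., the squared error of \eqref{eq:classical} is at least $R^*+\eps$ for all weights $c_i$ simultaneously:
\begin{enumerate}
\item[(a)] WSC, for any $\beta<1$;
\item[(b)] singular value shrinkage, if $H$ is not a point mass.
\end{enumerate}
\end{theorem}

\begin{remark}[The WSC threshold]
Let $\beta<1$, so that $\gamma_0<1$. By \eqref{eq:transforms}, $\mu(\{0\})=1-\gamma_0$ and $\mu_k(\{0\})=(1-\gamma_0)/(1+\theta_k^2\tau_k)$. Coarsening both measures to the cells $\{0\}$ and $(0,\infty)$ gives
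\[
\chi_k^2\ \ge\ \frac{1-\gamma_0}{\gamma_0}\Big(\frac{\theta_k^2\tau_k}{1+\theta_k^2\tau_k}\Big)^2 .
\]
The right side exceeds $\kappa$ exactly when $\tau_k\sigma_k^2>(\beta+\sqrt{\beta+\gamma-\beta\gamma})/(1-\beta)$. This is the threshold of \cite{NS,GLR}. So WSC detects only how $v_k$ splits between the kernel of $T$ and its complement, while $\chi_k^2$ uses the whole spectrum.
\end{remark}

\begin{remark}[White noise]
For $\Sigma=I$ one finds $J_k(\lambda)=1+\theta_k^2-\theta_k^2\lambda/(\gamma_0+\theta_k^2)$ and $\phi_k=\theta_k/(\gamma_0+\theta_k^2)$. Then
\[
q_k=\frac{(\sigma_k^4-\gamma)_+}{\sigma_k^4+\sigma_k^2},\qquad \tilde q_k=\frac{(\sigma_k^4-\gamma)_+}{\sigma_k^4+\gamma\sigma_k^2}
\]
for every $\beta$. Here $R^*$ is the risk of optimal shrinkage \cite{SN,GD}, so the exception in (b) is necessary.
\end{remark}

\section{Background on sample covariance matrices}\label{sec:background}

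We use the following known result.

\begin{proposition}[\cite{Silv,RM}]\label{prop:MP}
Equation \eqref{eq:MP} has a unique solution in $\mathbb C^+$. The eigenvalue law of $W^\T W$ converges almost surely to the measure $\mu$ with Stieltjes transform $-1/\omega$. For $z\in\mathbb C^+$ and deterministic bounded vectors $a,b$, almost surely
\[
a^\T(WW^\T-z)^{-1}b-\frac\omega z\,a^\T(\Sigma-\omega)^{-1}b\to0 .
\]
\end{proposition}

The eigenvalue law of $S$ then also has a limit, which we call $\tilde\mu$. The norm $\|A\|$ is bounded by a constant w.h.p.

\begin{lemma}\label{lem:measures}
The objects in \eqref{eq:transforms} exist. For continuous $g$, we have $N^{-1}\tr g(T)\to\int g\,d\mu$ and
\[
v_k^\T g(T)v_l\to\delta_{kl}\int g\,d\mu_k,\qquad u_k^\T Ag(T)v_l\to\delta_{kl}\int\lambda\phi_kg\,d\mu_k .
\]
Also $u_k^\T g(S)u_l$ has a deterministic limit. We have $\mu\le C\mu_k$, $\mu_k\ne\mu$ and $\phi_k\neq0$. With $\mu^{(j)}=\int\lambda^jd\mu$,
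\begin{equation}\label{eq:moments}
\sum_{j=0}^{l-1}\mu^{(l-1-j)}\,\theta_k\int\lambda^{j+1}\phi_k\,d\mu_k=\int\lambda^l\,d(\mu_k-\mu),\qquad l\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The law of $W$ is invariant under right rotations. Hence $v_k^\T(W^\T W-z)^{-1}v_l\to\delta_{kl}\sm$ and $u_k^\T W(W^\T W-z)^{-1}v_l\to0$. Proposition~\ref{prop:MP} gives $u_k^\T(WW^\T-z)^{-1}u_l\to\delta_{kl}a_k$, where $za_k\sm=\int(\omega-x)^{-1}d\nu_k$.

Test the resolvent of $\left(\begin{smallmatrix}0&W\\W^\T&0\end{smallmatrix}\right)$ at $\sqrt z$ on the vectors $(u_k,0)$ and $(0,v_k)$. The limit is block diagonal, with blocks $\sqrt z\,\mathrm{diag}(a_k,\sm)$. By the Woodbury identity, replacing $W$ by $A$ adds $\theta_k\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ to the inverse of block $k$. The block becomes
\[
\frac1{\Delta_k}\begin{pmatrix}\sqrt z\,a_k&(\Delta_k-1)/\theta_k\\(\Delta_k-1)/\theta_k&\sqrt z\,\sm\end{pmatrix}.
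\]
Convergence of Stieltjes transforms gives convergence of the corresponding measures. Since $|u_k^\T Ag(T)v_k|\le\|u_k\|\,\|Ag(T)v_k\|$, the limit of this form is a bounded functional on $L^2(\lambda\,d\mu_k)$. Its Riesz representative is $\phi_k$.

The imaginary part of \eqref{eq:MP} gives $\gamma_0\int x^2|\omega-x|^{-2}dH<1$. As $\nu_k\le CH$, it follows that $|\Delta_k|$ is bounded on $\mathbb C^+$. From $-1/\sm_k=\omega-\theta_k^2-\theta_k^2\int x(\omega-x)^{-1}d\nu_k$ we get
\[
\operatorname{Im}\sm_k=\frac{1+\theta_k^2\int x|\omega-x|^{-2}d\nu_k}{|\Delta_k|^2}\,\operatorname{Im}\sm\ \ge\ C^{-1}\operatorname{Im}\sm .
\]
Stieltjes inversion yields $\mu\le C\mu_k$. Expanding $\sm\,(1-1/\Delta_k)=\sm-\sm_k$ at infinity gives \eqref{eq:moments}. For $l=1$ both sides equal $\theta_k^2>0$, so $\mu_k\ne\mu$ and $\phi_k\ne0$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

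\subsection{Outliers of a filtered matrix}

A \emph{filter} is a continuous function $J$ on $[0,\infty)$ that is bounded above and bounded away from zero. For $s>0$ define
\begin{equation}\label{eq:filter}
t=\ab\Big(\int\frac{d\mu}{J+s}\Big)^{-1},\quad \zeta(s)=t-s,\quad \varrho=\frac t{J+s},\quad f=\frac{\varrho-\ab}{\alpha},\quad \ell_k(s)=\int\varrho\,d\mu_k .
\end{equation}
Direct calculation gives
\begin{equation}\label{eq:stab}
\int f\,d\mu=0,\qquad 1-\kappa\int f^2d\mu=\frac{\ab-\int\varrho^2d\mu}{\alpha\ab}=-\frac{\zeta'(s)}\alpha .
\end{equation}
The function $\zeta$ is concave, because harmonic means are concave, and it tends to $-\infty$. Let $\zeta^+=\sup_{s>0}\zeta(s)$. Call $s$ \emph{admissible} if $\zeta'(s)<0$. Then $\zeta$ maps the admissible values bijectively onto $(-\infty,\zeta^+)$.

\begin{lemma}\label{lem:outlier}
Let $J$ be a filter.
\begin{enumerate}
\item[(a)] For every $\eps>0$, $\lambda_{\min}(J(T)|_{E'})\ge\zeta^+-\eps$ w.h.p. Hence $J(T)|_E$ has at most $r$ eigenvalues below $\zeta^+-\eps$.
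\item[(b)] For admissible $s$, let $x_k$ be the vector in $\ell_kv_k+E'$ with $P'(J(T)-\zeta(s))x_k=0$, which is unique w.h.p. Write $x_k=\varrho(T)(v_k+\eta_k)$. Let $\eta'_l$ and $f'$ come from a second such pair $(J',s')$. For continuous $g,h$,
\begin{gather}
P(J(T)-\zeta(s))x_k\simeq t(1-\ell_k)v_k,\label{eq:b1}\\
\ip{g(T)v_l}{\eta_k}\to0,\qquad \ip{g(T)A^\T u_l}{\eta_k}\to0,\label{eq:b2}\\
\ip{\eta_k}{h(T)\eta_l'}\to\delta_{kl}\,\Gamma_k(f,f')\int h\,d\mu,\qquad
\Gamma_k(f,f')=\frac{\kappa\Cov_{\mu_k}(f,f')}{1-\kappa\int ff'd\mu},\label{eq:b3}\\
\ip{P'g(T)v_k}{h(T)(v_k+\eta_k)}\to\alpha\Cov_{\mu_k}\Big(g,\ h+f\int h\,d\mu\Big).\label{eq:b4}
\end{gather}
\item[(c)] Let $s$ be admissible and $\delta>0$. W.h.p., every unit eigenvector $e$ of $J(T)|_E$ with eigenvalue within $\delta$ of $\zeta(s)$ satisfies
\[
\Big\|\varrho(T)^{-1}e-\sum_k\ip e{v_k}(v_k+\eta_k)\Big\|\le C\delta .
\]
The constant $C$ is uniform over compact sets of admissible $s$.
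\end{enumerate}
\end{lemma}

\begin{proof}
The law of $(A,U)$ is unchanged by right rotations of $A$ that fix $V$. We may therefore treat $E'$ as a uniformly random subspace of codimension $m$ in $V^\perp$, independent of $(A,U)$.

(a) Fix $s>0$ and small $\eps>0$. Consider the unit vectors $x\in V^\perp$ with $x^\T(J(T)+s)x\le t-\eps$. By Cauchy--Schwarz, the squared Gaussian width of this set is at most
\[
(t-\eps)\tr(J(T)+s)^{-1}=(1-\eps/t+o(1))\,m .
\]
By Gordon's theorem (Appendix~\ref{app:aux}), $E'$ misses the set w.h.p. So $\lambda_{\min}(J(T)|_{E'})\ge\zeta(s)-\eps$. Optimize over $s$. The count of eigenvalues follows by interlacing.

(b) Let $P^\circ=(P'-\alpha\Pi)/\ab$. This matrix acts as $0$ on the $v_l$, as $1$ on $E'$ and as $-\kappa$ on $E^\perp$. Its normalized trace tends to $0$, and $(P^\circ)^2=\kappa\Pi+(1-\kappa)P^\circ$. Put $F=f(T)$ and $w_j=(P^\circ F)^jv_k$. Define $F'$ and $w'_j$ in the same way from $f'$ and $v_l$.

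For $i,j\ge1$, Lemma~\ref{lem:free} shows that $w_j$ is asymptotically orthogonal to the vectors $g(T)v_l$ and $g(T)A^\T u_l$. Applying it with $h-\int h\,d\mu$, and then with the formula for $(P^\circ)^2$, gives
\[
\ip{w_j}{h(T)w_i'}\simeq\ip{w_j}{w_i'}\int h\,d\mu,\qquad \ip{w_j}{w_i'}\simeq\kappa\ip{Fw_{j-1}}{\Pi F'w_{i-1}'} .
\]
By induction,
\begin{equation}\label{eq:words}
\ip{w_j}{w_i'}\to\delta_{ij}\delta_{kl}\,\kappa\Cov_{\mu_k}(f,f')\Big(\kappa\int ff'd\mu\Big)^{j-1}.
\end{equation}
In particular, by \eqref{eq:stab}, the limit of $\|w_j\|$ decays geometrically in $j$.

Set $\tilde y=\sum_{j=0}^{j_0}w_j$ and $\tilde x=\varrho(T)\tilde y=(\alpha F+\ab)\tilde y$. Write $\approx$ for equality up to an error that vanishes as $p\to\infty$ and then $j_0\to\infty$. We have $P^\circ F\tilde y\approx\tilde y-v_k$. Projecting this relation onto $E^\perp$ gives $(I-P)\tilde x\approx0$. Projecting onto $E'$ gives $P'\tilde x\approx P'\tilde y$. Also $VV^\T\tilde y=v_k$ and $VV^\T\tilde x\approx\ell_kv_k$. Since $(J(T)-\zeta(s))\tilde x=t(\tilde y-\tilde x)$, we obtain
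\[
P(J(T)-\zeta(s))\tilde x\approx t(1-\ell_k)v_k .
\]
By (a), $J(T)-\zeta(s)$ has a bounded inverse on $E'$. Hence $\tilde x\approx x_k$ and $\eta_k\approx\sum_{j=1}^{j_0}w_j$. This proves \eqref{eq:b1} and \eqref{eq:b2}, and summing \eqref{eq:words} proves \eqref{eq:b3}.

For \eqref{eq:b4}, write $P'=\alpha\Pi+\ab P^\circ$. The first term contributes $\alpha\Cov_{\mu_k}(g,h)$. The calculation behind \eqref{eq:words}, with $P^\circ g(T)v_k$ in place of $w_1'$, shows that the second contributes $\ab\kappa\Cov_{\mu_k}(g,f)\int h\,d\mu$.

(c) The vector $e-\sum_k\ip e{v_k}x_k/\ell_k$ lies in $E'$, and $P'(J(T)-\zeta(s))$ maps it to a vector of norm at most $\delta$. By (a), its norm is at most $C\delta$. Pairing \eqref{eq:b1} with $e$ gives $|\ip e{v_k}(1-\ell_k)|\le C\delta$ w.h.p. Combine these bounds and apply $\varrho(T)^{-1}$.
\end{proof}

We next approximate $J_k$ by filters. For every $k$, fix polynomials $\phi_k^{[i]}\to\phi_k$ in $L^2(\lambda\,d\mu_k)$.

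\begin{lemma}\label{lem:optimal}
For each supercritical $k$ there are $\delta_0>0$, filters $J^{[i]}\in\mathcal J$ and admissible values $s^{[i]}$ such that $\ell_k(s^{[i]})=1$, $\zeta^+-\zeta(s^{[i]})\ge2\delta_0$, and
\begin{equation}\label{eq:KLgap}
\limsup_{i\to\infty}\Big[\int\log\frac{J_k}{J^{[i]}}\,d\mu+\int J^{[i]}d\mu_k-1\Big]\le0 .
\end{equation}
With $x_k$ built from $(J^{[i]},s^{[i]})$, define
\[
\hat v_k^{[i]}=x_k/\|x_k\|^2,\qquad \hat u_k^{[i]}=A\phi_k^{[i]}(T)\hat v_k^{[i]} .
\]
Set both to zero if $k$ is not supercritical. Let $p\to\infty$ and then $i\to\infty$. For supercritical $k$ and continuous $g$,
\begin{gather}
\ip{\hat v_k^{[i]}}{v_l}\to\delta_{kl}q_k,\qquad \ip{\hat u_k^{[i]}}{u_l}\to\delta_{kl}\tilde q_k,\qquad
\ip{\hat v_k^{[i]}}{g(T)\hat v_l^{[i]}}\to\delta_{kl}\int\frac{s_k\,g}{J_k+s_k}\,d\mu_k,\label{eq:opt1}\\
\|\hat u_k^{[i]}-Ag(T)\hat v_k^{[i]}\|^2\to\int\frac{s_k\,\lambda(\phi_k-g)^2}{J_k+s_k}\,d\mu_k .\label{eq:opt2}
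\end{gather}
Consequently $X^{[i]}=\sum_k\theta_k\hat u_k^{[i]}\hat v_k^{[i]\T}$ satisfies
\begin{equation}\label{eq:Xi}
\|X^{[i]}\|_F^2,\ \ip{X^{[i]}}{X_0}\to\sum_k\theta_k^2q_k\tilde q_k,\qquad \|X^{[i]}-X_0\|_F^2\to\alpha R^* .
\end{equation}
\end{lemma}

\begin{proof}
First evaluate \eqref{eq:filter} at $J=J_k$. Since $\mu=J_k\mu_k$,
\[
\ell_k(s)=\ab/\Upsilon_k(s),\qquad \zeta(s)=\ab+s(\ell_k(s)-1).
\]
Thus $\ell_k(s_k)=1$, $\ell_k'(s_k)<0$, $\zeta'(s_k)<0$ and $\zeta(s_k/2)>\zeta(s_k)=\ab$.

At $s=s_k$ we have $t=s_k+\ab$. Also $\int\varrho^2(J_k+s_k)d\mu_k=t\ell_k=t$, which rearranges to $s_k(\int\varrho^2d\mu_k-1)=\ab-\int\varrho^2d\mu$. By \eqref{eq:stab},
\[
\Gamma_k(f,f)=\frac{\int\varrho^2d\mu_k-1}{\ab-\int\varrho^2d\mu}=\frac1{s_k}.
\]

Now choose $J^{[i]}\in\mathcal J$ uniformly bounded, at least $1/i$, and within $i^{-2}$ of $J_k+1/i$ in $L^1(\mu_k)$. Since $\mu\le C\mu_k$ and $\int J_kd\mu_k=1$, we get \eqref{eq:KLgap}. The functions $\zeta$ and $\ell_k$ of $J^{[i]}$ converge to those of $J_k$, together with their derivatives, locally uniformly on $(0,\infty)$. After discarding finitely many $i$, this gives $s^{[i]}\to s_k$ and $\delta_0$.

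By \eqref{eq:b2} and \eqref{eq:b3}, the spectral measure of $x_k$ for $T$ tends to $\varrho^2(1+\Gamma_k(f,f)J_k)\,\mu_k$ as $p\to\infty$. This density is bounded uniformly in $i$. As $i\to\infty$ it converges in $L^1(\mu_k)$ to
\[
\frac{(s_k+\ab)^2}{s_k(J_k+s_k)},
\]
whose integral is $1/q_k$. Likewise $q_k\varrho\to s_k/(J_k+s_k)$. Vectors belonging to different spikes remain asymptotically orthogonal after any continuous function of $T$ is applied, by Lemma~\ref{lem:measures}, \eqref{eq:b2} and \eqref{eq:b3}. These facts give \eqref{eq:opt1} and \eqref{eq:opt2}. Taking $g=1$ in \eqref{eq:opt1} and $g=0$ in \eqref{eq:opt2} then gives \eqref{eq:Xi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Fix $L$. For each filter in the list, $\hat\zeta\to\zeta$ locally uniformly on $[0,\infty)$, and $\sup\hat\zeta\to\zeta^+$. So w.h.p. the retained eigenvalues lie in $[\inf J,\ \zeta^+-1/(2L)]$, and there are at most $r$ of them. This interval corresponds to a compact set of admissible $s$. By concavity, $\hat s$ is asymptotically the admissible root of $\zeta(s)=\xi$.

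Apply Lemma~\ref{lem:outlier}(c) at the points of a finite net in this compact set, and let the mesh tend to zero after $p\to\infty$. By \eqref{eq:b2}, \eqref{eq:b3} and Lemma~\ref{lem:measures},
\begin{align*}
y_a^\T(T^l-\hat\mu^{(l)}I)y_{a'}&\simeq\sum_k\ip{e_a}{v_k}\ip{e_{a'}}{v_k}\int\lambda^l\,d(\mu_k-\mu),\\
\ip{\Phi_{a,a',j}}{X_0}&\simeq\sum_k\ip{e_a}{v_k}\ip{e_{a'}}{v_k}\,\theta_k\int\lambda^{j+1}\phi_k\,d\mu_k .
\end{align*}
In the first line the terms involving the $\eta_k$ vanish, because $\lambda^l-\mu^{(l)}$ has mean zero under $\mu$. Comparing \eqref{eq:triangular} with \eqref{eq:moments} shows that $\hat b_\iota\simeq\ip{\Phi_\iota}{X_0}$ for every $\iota$. Since $\|\hat c\|\le L\|\hat b\|$ is bounded in probability, any bounded, possibly random, vector $c$ satisfies
\begin{equation}\label{eq:oracle}
\Big\|\sum\hat c_\iota\Phi_\iota-X_0\Big\|_F^2\le\Big\|\sum c_\iota\Phi_\iota-X_0\Big\|_F^2+\frac{\|c\|^2}L+o_{\Prob}(1).
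\end{equation}

Choose $i$ so that the limit of $\|X^{[i]}-X_0\|_F^2$ is within $\alpha\eps/3$ of $\alpha R^*$. Take $L>1/\delta_0$ so large that the list contains the filters $J^{[i]}$ of all supercritical spikes. Fix such a spike $k$.

Since $\ell_k(s^{[i]})=1$, \eqref{eq:b1} makes $x_k$ an approximate eigenvector with eigenvalue $\zeta(s^{[i]})\le\zeta^+-2\delta_0$. Thus $x_k\simeq\sum_a\ip{e_a}{x_k}e_a$, where the sum is over at most $r$ retained vectors whose eigenvalues tend to $\zeta(s^{[i]})$. For these vectors $e_a\simeq\varrho(T)y_a$. Hence
\[
\hat u_k^{[i]}\hat v_k^{[i]\T}\simeq\|x_k\|^{-4}\sum_{a,a'}\ip{e_a}{x_k}\ip{e_{a'}}{x_k}\,A\,(\phi_k^{[i]}\varrho)(T)\,y_ae_{a'}^\T .
\]
Approximate $\phi_k^{[i]}\varrho$ by a polynomial, uniformly on an interval containing the spectrum of $T$. This approximates $X^{[i]}$ to any desired accuracy by some $\sum c_\iota\Phi_\iota$, with degree and $\|c\|$ bounded independently of $L$. For large $L$, \eqref{eq:oracle} gives the theorem. \qed

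\subsection{Proof of Theorem~\ref{thm:lower}}

We work in the rotated model. Its likelihood involves functions of the form
\begin{equation}\label{eq:Psi}
\Psi(S;B)=\frac1p\log\int_{O(p)}\exp\big(-p\tr(\Omega\,O^\T SO)+p\,\mathcal H(O^\T B)\big)\,dO,\qquad B\in\R^{p\times d}.
\end{equation}
Here $\Omega$ is symmetric with $\|\Omega\|\le R$, and $\mathcal H$ is a quadratic form with $|\mathcal H(B)|\le R\|B\|_F^2$.

Indeed, condition on $O$ and $V$. Then $A\Pi$ is pure noise, with $A\Pi A^\T=S-(AV)(AV)^\T$. It is independent of $O^\T AV$, which is a centered Gaussian matrix with covariance at least $I/(Cp)$. Averaging over $O$, the density of $A$ given $V$ is a constant times $e^{p\Psi(S;AV)}$, with $\Omega=N\Sigma^{-1}/(2p)$ for the unrotated $\Sigma$.

The same reasoning applies to $u'=u_k+\bg/\sqrt p$, where $\bg$ is an independent standard Gaussian vector. The density of $(A,u')$ given $V$ is a constant times $e^{p\Psi(S;[AV,u'])}$, with a different $\mathcal H$. In both cases $R$ does not depend on $p$.

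We do not evaluate $\Psi$. We need only the following fact, proved in Appendix~\ref{app:flat}.

\begin{lemma}\label{lem:flat}
For every $d,R,\eps$ there are $j_0$ and $\delta>0$ with the following property, for all $p$ and all $\Psi$ as in \eqref{eq:Psi}. Suppose $\|S\|,\|B_0\|_F,\|B_1\|_F,\|B_1'\|_F\le R$. Suppose also that for $0\le j\le j_0$ the matrices
\[
B_1^\T S^jB_1-B_1'^\T S^jB_1',\qquad B_1^\T S^jB_1',\qquad B_0^\T S^jB_1,\qquad B_0^\T S^jB_1'
\]
have norm at most $\delta$. Then $|\Psi(S;B_0+B_1)-\Psi(S;B_0+B_1')|\le\eps$.
\end{lemma}

The next two propositions say that certain residuals of $u_k$ and $v_k$ cannot be predicted. In both, $w$ may be randomized.

\begin{proposition}\label{prop:left}
Fix $k$ and $\delta>0$. If the polynomial $\phi$ is close enough to $\phi_k$ in $L^2(\lambda\,d\mu_k)$, then
\[
\sup_w\Prob\big(|\ip w{u_k-A\phi(T)v_k}|>\delta\big)\to0,
\]
where the supremum is over functions $w=w(A,V)$ with $\|w\|\le1$.
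\end{proposition}

\begin{proof}
Since $\ip w{\bg}/\sqrt p\to0$, we may replace $u_k$ by $u'$.

\emph{Step 1: the spectral measure of the residual.} By Lemma~\ref{lem:measures}, all inner products among the vectors $S^ju_k$, $S^j\bg/\sqrt p$ and $S^jAv_l$ have deterministic limits. These limits define a Hilbert space on which $S$ acts as a bounded self-adjoint operator. Let $\mathcal K$ be the closed span of the vectors $S^jAv_l$ in this space. By Lemma~\ref{lem:measures}, the projection of $u'$ onto $\mathcal K$ is $\phi_k(S)Av_k$. Let $y_\infty$ be the residual.

We claim that $y_\infty$ has spectral measure $h_\infty\tilde\mu$ with $1\le h_\infty\le C$. The lower bound holds because $\bg/\sqrt p$ generates an orthogonal invariant subspace and has spectral measure $\tilde\mu$.

For the upper bound, let $S_-=S-(AV)(AV)^\T$. This operator preserves $\mathcal K$ and agrees with $S$ on $\mathcal K^\perp$. At finite $p$ it equals $W\Pi W^\T$, which is independent of $u'$ given $O$ and $V$. For every polynomial $g$, therefore,
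\[
\|g(S)y_\infty\|^2\le\lim_{p\to\infty}\|g(S_-)u'\|^2\le C\int g^2d\tilde\mu .
\]
This proves the claim. It follows that $y=u'-A\phi(T)v_k$ has limiting spectral measure $h_\infty\tilde\mu+\lambda(\phi_k-\phi)^2\mu_k$.

\emph{Step 2: comparison with a Gaussian.} Fix $\eps>0$. Take a continuous $h$ with $1\le h\le C$, close to $h_\infty$ in $L^1(\tilde\mu)$. Let $\mathsf q$ be the density of $\mathcal N(0,h(S)/p)$, and draw $y'\sim\mathsf q$. Let $\pi$ be the conditional density of $y$ given $(A,V)$.

Apply Lemma~\ref{lem:flat} with
\[
B_0=[AV,\ A\phi(T)v_k],\qquad B_1=[0,y],\qquad B_1'=[0,y'].
\]
Its hypotheses hold w.h.p.\ once $\phi$ and $h$ are accurate enough. Indeed, $y_\infty$ is orthogonal to $\mathcal K$, the limiting moments of $y$ and $y'$ are close, and the cross terms involving $y'$ vanish. So $\pi(y')\ge e^{-\eps p}\pi(y)$ w.h.p.

Also $y'^\T h(S)^{-1}y'\to1$, while the limit of $y^\T h(S)^{-1}y$ is at most $1+\eps$. So $\mathsf q(y')\le e^{\eps p}\mathsf q(y)$ w.h.p. Hence, for $(A,V,y)$ in a set of probability tending to one, both inequalities hold with probability at least $1/2$ over $y'$. On that set,
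\[
1\ge\Ex_{y'}\frac{\pi(y')}{\mathsf q(y')}\ge\tfrac12e^{-2\eps p}\,\frac{\pi(y)}{\mathsf q(y)} .
\]
The Gaussian tail bound under $\mathsf q$ now gives
\[
\Prob(|\ip wy|>\delta)\le o(1)+4e^{2\eps p-\delta^2p/(2C)},
\]
uniformly in $w$. Choose $\eps<\delta^2/(4C)$.
\end{proof}

Let $V_{-k}$ denote the columns of $V$ other than $v_k$.

\begin{proposition}\label{prop:right}
Fix $k$ and $\delta>0$. For all large enough $i$,
\[
\sup_w\Prob\big(|\ip w{v_k-\hat v_k^{[i]}}|>\delta\big)\to0,
\]
where the supremum is over functions $w=w(A,V_{-k})$ with $\|w\|\le1$.
\end{proposition}

\begin{proof}
Let $N'=N-r+1$, and let $\mathbb S$ be the unit sphere of the $N'$-dimensional space $V_{-k}^\perp\subset\R^N$. Given $V_{-k}$, the vector $v_k$ is uniform on $\mathbb S\cap E$. Write $\Lik_A(v)$ for the density of $A$ when $v_k=v$. Its expression through $\Psi$ defines a probability density in $A$ for every $v\in\mathbb S$. Let $\bar\Lik_A$ be the average of $\Lik_A(v)$ over the whole of $\mathbb S$.

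\emph{Step 1: a bound on the likelihood ratio.} We show that for every $\eps>0$, w.h.p.,
\begin{equation}\label{eq:info}
\frac1N\log\frac{\Lik_A(v_k)}{\bar\Lik_A}\le\frac12\int\log J_k\,d\mu+3\eps .
\end{equation}
Cover the spectrum of $T$ by finitely many short disjoint intervals $I$ whose endpoints are not atoms of any $\mu_l$. Let $\rho$ equal $\mu_k(I)/\mu(I)>0$ on the intervals with $\mu(I)>0$, and $1$ on the others. Let $v^0$ be the spectral projection of $v_k$ onto the intervals with $\mu(I)=0$. With a standard Gaussian $\bg\in\R^N$, set
\[
\tilde v=v^0+N^{-1/2}\rho(T)^{1/2}\bg .
\]
By Lemma~\ref{lem:measures}, $\|\tilde v\|\to1$ and $V_{-k}^\T\tilde v\to0$. So the normalized projection $v'\in\mathbb S$ of $\tilde v$ onto $V_{-k}^\perp$ satisfies $v'\simeq\tilde v$.

Apply Lemma~\ref{lem:flat}, taking $B_0$ to be $AV$ with its $k$-th column replaced by $Av^0$. Let $B_1$ and $B_1'$ have $k$-th columns $A(v_k-v^0)$ and $A(\tilde v-v^0)$, and no other nonzero columns. All cross terms tend to zero. The limiting spectral measures of $v_k-v^0$ and $\tilde v-v^0$ give equal mass to each $I$, so their moments are close if the intervals are short. Since $\Psi(S;\cdot)$ is Lipschitz on bounded sets, $\Lik_A(v')\ge e^{-\eps N}\Lik_A(v_k)$ w.h.p.

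If $\tilde v$ had law $\mathcal N(0,I/N)$, then $v'$ would be uniform on $\mathbb S$. The density of that law with respect to the actual law of $\tilde v$, evaluated at $\tilde v$, is
\[
\det\rho(T)^{1/2}\exp\Big(\tfrac12\|\bg\|^2-\tfrac N2\|\tilde v\|^2\Big)=\exp\Big(\frac N2\int\log\rho\,d\mu+o_{\Prob}(N)\Big).
\]
Averaging over $\bg$ gives, w.h.p.,
\[
\bar\Lik_A\ge\tfrac12e^{-2\eps N}\Lik_A(v_k)\exp\Big(\frac N2\int\log\rho\,d\mu\Big).
\]
By Jensen's inequality, $-\int\log\rho\,d\mu\le\int\log J_k\,d\mu$. This proves \eqref{eq:info}.

\emph{Step 2: a reference model.} Assume for now that $k$ is supercritical, and let $J=J^{[i]}$. Let $Z_A$ be the average of $\exp(-N'v^\T J(T)v/2)$ over $\mathbb S$. Define a law $\mathbb Q$ under which $V$ has its original distribution and $A$ has conditional density
\[
\bar\Lik_A\,Z_A^{-1}\exp\big(-N'v_k^\T J(T)v_k/2\big).
\]
This is a probability density. Its integral over $A$ is the same for all $v_k\in\mathbb S$, by invariance under right rotations fixing $V_{-k}$. The average of that integral over $\mathbb S$ is $\int\bar\Lik_A\,dA=1$.

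For a positive definite $N'\times N'$ matrix $M$, the spherical average of $(v^\T Mv)^{-N'/2}$ is $(\det M)^{-1/2}$. Since $e^{-x}\le(ex)^{-1}$ for $x>0$,
\[
Z_A\le e^{-N'/2}\det\big(J(T)|_{V_{-k}^\perp}\big)^{-1/2}.
\]
Combine this with \eqref{eq:info}, interlacing, the limit $v_k^\T J(T)v_k\to\int J\,d\mu_k$, and \eqref{eq:KLgap}. For every $\eps>0$ and all large $i$, we obtain $d\Prob/d\mathbb Q\le e^{\eps N}$ with $\Prob$-probability tending to one. Thus, uniformly over events $\mathcal E$,
\begin{equation}\label{eq:transfer}
\Prob(\mathcal E)\le o(1)+e^{\eps N}\,\mathbb Q(\mathcal E).
\end{equation}

\emph{Step 3: the reference posterior.} Let $M$ be the compression of $J(T)$ to $E\cap V_{-k}^\perp$. It is a function of $(A,V_{-k})$. Let $e$ be its lowest unit eigenvector, with eigenvalue $\xi_1$, and write $v_k=\ip e{v_k}e+y$. Let $\mathcal G$ be the event that the lowest spectral gap of $M$ is at least $\delta_0$ and $|\ip e{v_k}|\ge\sqrt{q_k}/2$.

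The domain of $M$ is $E'\oplus\R v_k$. Under $\Prob$, Lemma~\ref{lem:outlier}(a) and interlacing bound the second eigenvalue below by $\zeta^+-o_{\Prob}(1)$. By \eqref{eq:b1}, $x_k$ is an approximate eigenvector with eigenvalue $\zeta(s^{[i]})\le\zeta^+-2\delta_0$. Since $\ip{x_k}{v_k}=1$, it follows that $\ip e{v_k}e\simeq\hat v_k^{[i]}$. For large $i$, it also follows that $\Prob(\mathcal G)\to1$.

Under $\mathbb Q$, given $(A,V_{-k})$, the vector $y$ has density proportional to
\[
(1-\|y\|^2)^{-1/2}\exp\big(-N'y^\T(M-\xi_1)y/2\big)
\]
on the unit ball of $e^\perp$. The first factor is always at least $1$, and on $\mathcal G$ it is at most $2/\sqrt{q_k}$. When the gap is at least $\delta_0$, the second factor defines a centered Gaussian law with covariance at most $(N'\delta_0)^{-1}I$. By \v Sid\'ak's inequality (Appendix~\ref{app:aux}), conditioning this law on the ball does not increase the probability of $|\ip wy|>\delta/2$. Hence
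\[
\mathbb Q\big(\mathcal G,\ |\ip wy|>\delta/2\big)\le4q_k^{-1/2}e^{-N'\delta_0\delta^2/8}.
\]
The exponent does not depend on $i$. Taking $\eps<\delta_0\delta^2/8$ in \eqref{eq:transfer} settles the supercritical case.

\emph{Step 4: the remaining spikes.} Let $0<\chi_k^2\le\kappa$. Consider the model with the same $N$ and $\theta_l$, in which $V$ is uniform in the first $\lfloor\alpha_1N\rfloor$ coordinates, for some $\alpha_1<\alpha$. It has the same $\mu$ and $\mu_k$. Applying a Haar rotation to the first $n$ columns turns it into the given model. So any $w$ for the given model yields a randomized $w$ for the new one, with the same law of $\ip w{v_k}$.

Choose $\alpha_1$ so that $\alpha_1/(1-\alpha_1)$ is slightly less than $\chi_k^2$. Spike $k$ is then supercritical in the new model. By \eqref{eq:hk} and \eqref{eq:q}, its value of $q_k$ is as small as we wish. The supercritical case gives $|\ip w{v_k}|\le\delta$ w.h.p.
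\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:lower}]
Let $\widehat X_0$ be an estimator of $X_0$ with $\|\widehat X_0\|_F\le R$. Fix $k$ and $\delta>0$, and take a polynomial $\phi$ close to $\phi_k$. Apply Proposition~\ref{prop:left} with $w=\widehat X_0v_k/R$. W.h.p.,
\[
|u_k^\T\widehat X_0v_k-v_k^\T Bv_k|\le\delta,\qquad B=\phi(T)A^\T\widehat X_0 .
\]
The matrix $B$ is a function of the data, and $\|B\|_F\le C$ w.h.p. Removing its top $j$ singular components leaves a matrix of operator norm at most $C/\sqrt j$. Fix $j$ large, and apply Proposition~\ref{prop:right} to the $2j$ removed singular vectors. For large $i$ we obtain
\[
|v_k^\T Bv_k-\hat v_k^{[i]\T}B\hat v_k^{[i]}|\le\delta\qquad\text{w.h.p.}
\]
By \eqref{eq:opt2}, $\hat v_k^{[i]\T}B\hat v_k^{[i]}$ is within $\delta$ of $\hat u_k^{[i]\T}\widehat X_0\hat v_k^{[i]}$, provided $\phi$ was chosen accurately enough and $i$ is large. Summing over $k$, we find that $\ip{\widehat X_0}{X_0-X^{[i]}}$ vanishes as $p\to\infty$ and then $i\to\infty$, uniformly over estimators.

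Let $i=i(p)\to\infty$ so slowly that this statement, and the limits of Lemma~\ref{lem:optimal} for polynomial $g$, remain valid. Write $\hat u_k,\hat v_k,X_0^*$ for the resulting objects. Then
\begin{equation}\label{eq:orth}
\ip{\widehat X_0}{X_0-X_0^*}\to0
\end{equation}
for every bounded estimator. We have the identity
\[
\|\widehat X_0-X_0\|_F^2=\|X_0\|_F^2-\|X_0^*\|_F^2+\|\widehat X_0-X_0^*\|_F^2-2\ip{\widehat X_0}{X_0-X_0^*}.
\]
Together with \eqref{eq:Xi} and \eqref{eq:orth}, it gives (a) after rescaling.

Part (b) follows, because an estimate of norm greater than $3\|\Lambda\|_F$ has error greater than $R^*$ w.h.p. For (c), the two propositions give $\ip{\hat v}{v_k}\simeq\ip{\hat v}{\hat v_k}$ and $\ip{\hat u}{u_k}\simeq\ip{\hat u}{\hat u_k}$, while $\|\hat v_k\|^2\to q_k$ and $\|\hat u_k\|^2\to\tilde q_k$.

The minimax lower bound follows from (b) by averaging over $O,Q$. For the upper bound, project $\widehat X_L$ onto the ball of radius $2\|\Lambda\|_F$. Theorem~\ref{thm:upper} holds along every sequence of rotations, and the squared error is now uniformly integrable.
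\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}}

The minimum of the error over the weights has the same law in the rotated model, so we work there. Let $j(\lambda)=\mathbf 1\{\lambda=0\}$ in case (a), and $j(\lambda)=\lambda$ in case (b). The $e_i$ are eigenvectors of $M=j(T)|_E$. In case (a) this follows from
\[
M=\big(I+\tfrac nmY^\T\widehat\Sigma^{-1}Y\big)^{-1}.
\]
In that case the eigenvalues of $\widehat\Sigma$ are w.h.p.\ bounded above and away from zero. So are the nonzero eigenvalues of $T$, and $j$ may be treated as continuous.

In pooled form the estimator is $A\Xi$, where $\Xi=\sum c_ie_ie_i^\T$ is symmetric and commutes with $M$. In both cases, w.h.p., $\|Ax\|\ge\|x\|/C$ on the span of the $e_i$. So bounded error forces bounded weights. Applying \eqref{eq:orth} to each $Ae_ie_i^\T$ shows that \eqref{eq:pyth} holds uniformly over bounded weights.

Suppose the theorem fails. We can then select a sequence of dimensions, outcomes and weights along which $A\Xi-X_0^*\to0$ and the countably many asymptotic relations used below all hold. We pass to further subsequences as needed.

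Let $\widehat\Pi$ project onto the span of the $\hat v_l$ of the supercritical spikes. Then $A\Xi(I-\widehat\Pi)\to0$, so $\Xi(I-\widehat\Pi)\to0$. By symmetry, $(I-\widehat\Pi)\Xi\to0$. Fix a supercritical $k$. Then $\Xi\hat v_k$ is asymptotically a combination of the $\hat v_l$, and $A\Xi\hat v_k\simeq\theta_kq_k\hat u_k$.

The vectors $A\hat v_l$ are asymptotically orthogonal and have norms bounded below. For $l\neq k$ they are also asymptotically orthogonal to $\hat u_k$. Therefore
\[
\Xi\hat v_k\simeq c\,\hat v_k,\qquad \theta_kq_k\hat u_k\simeq c\,A\hat v_k
\]
for a constant $c$, which is nonzero because $\tilde q_k>0$. This has two consequences.

First, $\phi_k$ is constant, by \eqref{eq:opt2}. Write $\varphi=\theta_k\phi_k$. Then \eqref{eq:transforms} gives $\varphi(1+z\sm_k)=1+\omega\sm_k$. Since $z\ne\omega$, we have $\varphi\ne1$, and solving for $\Delta_k$ gives
\begin{equation}\label{eq:bG}
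\Delta_k=1-bG,\qquad b=\varphi/(1-\varphi)\ne0 .
\end{equation}

Second, $cM\hat v_k\simeq\Xi M\hat v_k$ lies asymptotically in the span of the $\hat v_l$. By \eqref{eq:opt1}, $P(j(T)-\xi)\hat v_k\to0$ for some constant $\xi$. Pair this with $P'g(T)v_k$, and use \eqref{eq:b4} with $h=(j-\xi)\varrho$, passing to the limit in the filters. For some constant $\xi'$ and all polynomials $g$, we find
\[
\Cov_{\mu_k}\Big(g,\ \frac{j-\xi'}{J_k+s_k}\Big)=0 .
\]
So the ratio is constant $\mu_k$-almost everywhere. It is nonzero because $j$ is not constant. Hence $J_k$ is an affine function of $j$.

In case (a) this means $\sm=a_0\sm_k-a_1/z$ for constants $a_0,a_1$. Divide by $\sm_k=-1/(\omega\Delta_k)$, and use \eqref{eq:MP} and \eqref{eq:bG}. The result is
\[
(1-bG)(1+G-a_1)=a_0(1+G).
\]
This is a nontrivial quadratic equation with constant coefficients for the nonconstant analytic function $G$, which is impossible.

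In case (b) it means $\sm=a_0\sm_k-a_1(1+z\sm_k)$. The same manipulation gives
\[
\big(a_1(1+b)\,\omega-b\big)\,G=a_0-1 .
\]
So $G$ is a rational function of $\omega$ with at most one pole. This forces $H$ to be a point mass, contrary to the hypothesis. \qed

\section{Discussion and conclusion}\label{sec:discussion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} identify the best achievable error in the model of \cite{GLR}. They also bear on the proposal, made there, to whiten with a better estimate of $\Sigma$: no equivariant choice can give an error below $R^*$. The optimal procedure does not estimate $\Sigma$ from the noise-only samples alone. It filters the spectrum of the pooled data, and uses the noise-only samples as linear constraints on the right singular vectors.

The results have limits. Convergence is in probability, and the noise is Gaussian. The lower bound concerns estimators with no prior knowledge of the eigenvectors of $\Sigma$; such knowledge, for instance that $\Sigma$ is diagonal, changes the problem. We give no bound on $L_0$, and we report no numerical experiments. The search over $\mathcal J$ shows that adaptation costs nothing asymptotically, but a practical implementation would need a more economical family of filters.

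\appendix

\section{Auxiliary technical results}\label{app:aux}

\paragraph{Gordon's theorem \cite{Gordon}.} Let $\mathcal S$ be a closed subset of a Euclidean unit sphere whose Gaussian width $\Ex\sup_{x\in\mathcal S}\ip{\bg}x$ is at most $(1-\eps)\sqrt m$. A uniformly random subspace of codimension $m$ misses $\mathcal S$ with probability tending to one as $m\to\infty$, uniformly in $\mathcal S$.

\paragraph{\v Sid\'ak's inequality \cite{Sidak}.} Under a centered Gaussian measure, a symmetric slab $\{|\ip wy|\le\delta\}$ and a symmetric convex set are nonnegatively correlated.

\paragraph{Asymptotic freeness \cite{CS}.} Take two bounded sequences of symmetric matrices with limiting eigenvalue laws, and conjugate one of them by a Haar orthogonal matrix. Then the normalized trace of any alternating product of centered polynomials in the two tends to zero.

\medskip
We need a standard version of the last fact for bilinear forms, and include its proof.

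\begin{lemma}\label{lem:free}
In the setting of the proof of Lemma~\ref{lem:outlier}, let $M_i=g_i(T)$, where $g_i$ is continuous and $\int g_i\,d\mu=0$. Let $a,b$ be bounded vectors depending only on $(A,U,V)$. For every fixed $j\ge0$,
\[
a^\T P^\circ M_1P^\circ\cdots M_jP^\circ b\to0 .
\]
\end{lemma}

\begin{proof}
Condition on $(A,U,V)$ and compress everything to $V^\perp$. This does not change the limits of normalized traces. Call the product of matrices $\mathsf W$. For each occurrence of $P^\circ$, write $\mathsf W=L_iP^\circ R_i$, with $L_0=I$.

The law of $P^\circ$ is invariant under conjugation by $e^{\eps\Omega}$, where $\Omega=\mathsf e_x\mathsf e_y^\T-\mathsf e_y\mathsf e_x^\T$ and $(\mathsf e_x)$ is an orthonormal basis of $V^\perp$. Differentiate $\Ex\,\mathsf e_x^\T\mathsf Wb$ at $\eps=0$, multiply by $a_y$, and sum over $x,y$. This gives
\[
\sum_{i=0}^j\Ex\big[\tr(L_i)\,a^\T P^\circ R_ib-\tr(L_iP^\circ)\,a^\T R_ib\big]=O(1).
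\]
The term containing $\tr L_0$ is $(N-r)\,\Ex\,a^\T\mathsf Wb$. Every other trace is $o(N)$ in $L^1$, by asymptotic freeness. So $\Ex\,a^\T\mathsf Wb\to0$. The form is a Lipschitz function of the Haar rotation defining $P^\circ$, and concentration of measure on the special orthogonal group finishes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:flat}}\label{app:flat}

Three properties are immediate from \eqref{eq:Psi}.
\begin{enumerate}
\item $\Psi(QSQ^\T;QB)=\Psi(S;B)$ for orthogonal $Q$.
\item $\Psi$ is smooth and convex in $S$, and its gradient in $S$ has operator norm at most $R$.
\item $\Psi$ is Lipschitz in $B$ on bounded sets, with a constant independent of $p$.
\end{enumerate}
We will turn $B_1$ into $B_1'$ by a rotation that nearly commutes with $S$ to second order.

Suppose the lemma fails for some $d,R,\eps$. Take a sequence of counterexamples with $j_0\to\infty$ and $\delta\to0$. Below, $o(1)$ refers to this sequence. Passing to a subsequence, assume that $B_1^\T S^jB_1$ converges for every $j$.

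\emph{The limiting space.} For an $\R^d$-valued polynomial $\pi(\lambda)=\sum_j\lambda^j\pi_j$, put
\[
\iota_1\pi=\sum_jS^jB_1\pi_j,\qquad \iota_2\pi=\sum_jS^jB_1'\pi_j .
\]
The limit of $\ip{\iota_1\pi}{\iota_1\pi'}$ is a semi-inner product, and $\iota_2$ gives the same limit. Take the quotient by null vectors, and let $\mathcal V_j$ be the image of the polynomials of degree at most $j$. The layers $\mathcal V_j\ominus\mathcal V_{j-1}$ have dimension at most $d$. Multiplication by $\lambda$ is symmetric, has norm at most $R$, and is block tridiagonal with respect to the layers.

Fix an integer $K\ge1$. Let $\mathsf X$ be the compression of multiplication by $\lambda$ to $\mathcal V_K$. Let $\Theta$ act on the $j$-th layer as the scalar $1-j/K$. Then $[\Theta,[\Theta,\mathsf X]]$ is $K^{-2}$ times the off-diagonal block part of $\mathsf X$. Its nuclear norm therefore satisfies
\begin{equation}\label{eq:double}
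\|[\Theta,[\Theta,\mathsf X]]\|_*\le\frac{2R\,d(K+1)}{K^2}\le\frac{4Rd}K .
\end{equation}

\emph{The rotation.} Choose polynomial representatives of an orthonormal basis of $\mathcal V_K$. Applying $\iota_1$ and $\iota_2$ to them defines a linear map $\mathcal Q:\mathcal V_K\otimes\R^2\to\R^p$. By the hypotheses,
\[
\mathcal Q^\T\mathcal Q\to I,\qquad \mathcal Q^\T B_0\to0,\qquad \big(S\mathcal Q-\mathcal Q(\mathsf X\otimes I)\big)(\Theta\otimes I)\to0 .
\]
The last relation holds because the range of $\Theta$ lies in $\mathcal V_{K-1}$.

Let $\mathsf J$ be the rotation of $\R^2$ by a right angle, and define the antisymmetric matrix $\mathsf G=\mathcal Q(\Theta\otimes\mathsf J)\mathcal Q^\T$. Put $B=B_0+B_1$. Since $\Theta$ is the identity on $\mathcal V_0$,
\begin{equation}\label{eq:rot}
e^{t\mathsf G}B=B_0+\cos t\,B_1+\sin t\,B_1'+o(1)
\end{equation}
uniformly for bounded $t$. Moreover,
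\[
[\mathsf G,S]=\mathcal Q([\Theta,\mathsf X]\otimes\mathsf J)\mathcal Q^\T+o(1),\qquad
[\mathsf G,[\mathsf G,S]]=-\mathcal Q([\Theta,[\Theta,\mathsf X]]\otimes I)\mathcal Q^\T+o(1).
\]
The errors have bounded rank, so they are also $o(1)$ in nuclear norm. By \eqref{eq:double}, $\|[\mathsf G,[\mathsf G,S]]\|_*\le8Rd/K+o(1)$.

\emph{Conclusion.} By property 1,
\[
\psi(t):=\Psi(S;e^{t\mathsf G}B)=\Psi(e^{-t\mathsf G}Se^{t\mathsf G};B).
\]
By property 2,
\[
\psi''(t)\ge-R\,\|[\mathsf G,[\mathsf G,S]]\|_*\ge-8R^2d/K-o(1).
\]
By \eqref{eq:rot} and property 3, $\psi(t_0+2\pi)=\psi(t_0)+o(1)$. Comparing $\psi$ with its chord gives
\[
\psi(t)\le\psi(t_0)+4\pi^2R^2d/K+o(1),\qquad t_0\le t\le t_0+2\pi .
\]
Apply this with $(t_0,t)=(0,\pi/2)$ and with $(t_0,t)=(\pi/2,2\pi)$. Using \eqref{eq:rot} again,
\[
|\Psi(S;B_0+B_1)-\Psi(S;B_0+B_1')|\le4\pi^2R^2d/K+o(1).
\]
For $K>4\pi^2R^2d/\eps$ this is a contradiction. \qed

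\end{document}
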